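\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sn}{\mathrel{\mathrm{sn}}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\LL}{\mathfrak L}
\newcommand{\MM}{\mathfrak M}
\newcommand{\WW}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\F}{\mathbb F}

\title{Solution of Shemetkov's problem on lattice formations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formation $\FF$ is called a \emph{lattice formation} if the $\FF$-subnormal subgroups form a sublattice of the subgroup lattice in every finite group. These formations have been described under the assumption that they are subgroup-closed. We prove that this assumption always holds, and we list all lattice formations in terms of direct decompositions into Hall subgroups and of nonabelian chief factors. This solves a problem posed by L.\,A.~Shemetkov in 1978 (Problem 9.75 of the Kourovka Notebook). We also settle the classification problem for formations with the generalised Wielandt property for residuals: they are exactly the local lattice formations.
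\end{abstract}

\section*{Introduction}

All groups and modules considered here are finite. The letters $p$, $q$, $r$ stand for primes, and $\pi(G)$ is the set of prime divisors of $|G|$.

An intersection of subnormal subgroups is clearly subnormal. The corresponding fact for joins is less obvious, and much of the theory of subnormal subgroups rests on it.

\begin{Theo}\label{Wielandt} {\rm (Wielandt \cite{Wie1,Wie2})}
If $A$ and $B$ are subnormal in a group $G$, then so is $\langle A,B\rangle$. The nilpotent residual of $\langle A,B\rangle$ is generated by the nilpotent residuals of $A$ and $B$.
\end{Theo}

It is natural to ask which generalisations of subnormality keep these two properties. The usual setting for this question is the theory of formations.

A \emph{formation} is a nonempty class $\FF$ of groups closed under homomorphic images and subdirect products. The \emph{residual} $G^\FF$ is the least normal subgroup of $G$ with quotient in $\FF$. A formation is \emph{hereditary} if it is closed under subgroups, and \emph{saturated} if $G/\Phi(G)\in\FF$ implies $G\in\FF$. By the Gasch\"utz--Lubeseder--Schmid theorem \cite[IV.4.6]{DH}, the saturated formations are the same as the \emph{local} ones.

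A maximal subgroup $M$ of $G$ is \emph{$\FF$-normal} if $G^\FF\leq M$. As in \cite{Shem}, a subgroup $H$ is \emph{$\FF$-subnormal} in $G$ if there is a chain
$$H=H_0<H_1<\dots<H_n=G,\qquad n\geq 0,$$
in which every $H_{k-1}$ is an $\FF$-normal maximal subgroup of $H_k$. If $\FF$ is the class of nilpotent groups and $G$ is soluble, this is ordinary subnormality. The two assertions of Theorem~\ref{Wielandt} lead to two definitions.
\begin{itemize}
\item $\FF$ is a \emph{lattice formation} if, in every group, the intersection and the join of two $\FF$-subnormal subgroups are $\FF$-subnormal.
\item $\FF$ has the \emph{generalised Wielandt property for residuals}, or is a \emph{GWP-formation}, if $\langle A,B\rangle^\FF=\langle A^\FF,B^\FF\rangle$ for any two $\FF$-subnormal subgroups $A$ and $B$ of any group.
\end{itemize}

\noindent{\bf Problem 1.} (Shemetkov \cite[Problem 12]{Shem}, \cite[Problem 9.75]{Kour}) Find all local lattice formations.
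\medskip

Kegel \cite{Keg} raised a parallel question for a closely related notion. The first answers involved direct products of Hall subgroups. Let $\sigma=\{\pi_i\mid i\in I\}$ be a partition of a set $\pi$ of primes into \emph{blocks} $\pi_i$. We call a $\pi$-group \emph{$\sigma$-nilpotent} if it is a direct product of $\pi_i$-groups, $i\in I$.

\begin{Theo}\label{known} {\rm (\cite{BDP,VKS})}
A hereditary local formation of soluble groups is a lattice formation if and only if it is the class of all soluble $\sigma$-nilpotent groups for some $\sigma$.
\end{Theo}

Vasil'ev, Kamornikov and Semenchuk \cite{VKS} also treated hereditary local formations containing nonsoluble groups. They specify the nonsoluble part indirectly, by closure properties and conditions on critical groups (see \cite[Section 6.3]{BE}). Saturation was later dropped, by Vasil'ev and Kamornikov \cite{VK} for soluble formations and by Yi and Kamornikov \cite{YK} in general. All these results assume that the formation is hereditary. Without this assumption it is not even clear that an $\FF$-subnormal subgroup is $\FF$-subnormal in its overgroups. Related lattice functors on soluble groups were studied in~\cite{YK2}.

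The second property has a problem of its own.

\medskip
\noindent{\bf Problem 2.} (Ballester-Bolinches and Ezquerro \cite[p.~301]{BE}) Describe the GWP-formations.
\medskip

Kamornikov \cite{Kam1} showed that GWP-formations are hereditary lattice formations. Ballester-Bolinches, Kamornikov and P\'erez-Calabuig \cite{BKP1} showed that they are saturated. Their critical groups were described in \cite{Kam2}, and families of examples were given in \cite{Kam1,Kam2,BKP2}.

We solve both problems, the first one for arbitrary formations. The answer uses the following data. Given $\sigma$, let $\rho$ be the block containing $2$, or $\rho=\varnothing$ if there is no such block. A \emph{$\sigma$-system} $\Sigma$ consists of
\begin{itemize}
\item two disjoint classes $\WW$ and $\RR$ of nonabelian simple $\rho$-groups, and
\item for each $S\in\RR$, a normal subgroup $\Gamma(S)$ of $\Aut(S)$ containing $S$.
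\end{itemize}
A nonabelian chief factor of a group $G$ is \emph{admissible} in either of two cases:
\begin{itemize}
\item it is a direct power of a group in $\WW$;
\item it is a simple group $S\in\RR$, and all automorphisms that $G$ induces on it lie in $\Gamma(S)$.
\end{itemize}
The system is \emph{closed} if
\begin{itemize}
\item[(C1)] every nonabelian simple section of a group in $\WW$ lies in $\WW$, and
\item[(C2)] for $S\in\RR$, all nonabelian chief factors of all $\rho$-subgroups of $\Gamma(S)$ are admissible.
\end{itemize}
We denote by $\LL(\sigma,\Sigma)$ the class of $\sigma$-nilpotent groups all of whose nonabelian chief factors are admissible.

\begin{Theo}\label{main} {\rm (Main Theorem)}
Let $\FF$ be a formation.
\begin{itemize}
\item[{\rm (A)}] $\FF$ is a lattice formation if and only if there exist a partition $\sigma$ of a set of primes, a closed $\sigma$-system $\Sigma$ and, for each one-element block $\{p\}$, a nontrivial formation $\FF_p$ of $p$-groups, such that $\FF$ consists of the groups in $\LL(\sigma,\Sigma)$ whose Sylow $p$-subgroups lie in $\FF_p$ for all these $p$.
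\item[{\rm (B)}] The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\FF$ is a local lattice formation;
\item[{\rm (ii)}] $\FF$ is a GWP-formation;
\item[{\rm (iii)}] $\FF=\LL(\sigma,\Sigma)$ for some $\sigma$ and some closed $\sigma$-system $\Sigma$.
\end{itemize}
\end{itemize}
\end{Theo}

Taking $\WW=\RR=\varnothing$ gives the formations of Theorem~\ref{known}. For nonsoluble examples, let $\sigma$ have one block, consisting of all primes. There are then exactly three closed systems with $\WW\cup\RR=\{\Alt_5\}$. The first gives a formation containing neither $\Sym_5$ nor $\Alt_5\wr C_2$, the second a formation containing only $\Sym_5$ of these two groups, and the third a formation containing both.

The classes $\LL(\sigma,\Sigma)$ are hereditary by Lemma~\ref{Lformation} below, and formations of $p$-groups are hereditary by a theorem of P.\,M.~Neumann \cite{Neu}. So the standing hypothesis of the earlier work is superfluous.

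\begin{Cor}\label{hereditary}
Every lattice formation is hereditary.
\end{Cor}

The idea of recovering the partition of the primes from the groups of order $p^nq$ in $\FF$ is already present in \cite{BDP,VKS}. What allows us to do without heredity is an argument with induced modules and one with diagonal subgroups (Steps 1 and 2 of Section~2). The classification of finite simple groups is used only through the Feit--Thompson theorem and the solubility of the outer automorphism groups of simple groups.

\section{Notation and preliminary results}

We follow the notation of \cite{DH}. The cyclic group of order $p$ is $C_p$. When $\FF$ is fixed, $H\sn G$ means that $H$ is $\FF$-subnormal in $G$. This relation is transitive and is preserved by isomorphisms.

A group is \emph{primitive} if it has a core-free maximal subgroup. A maximal subgroup $M$ of $G$ with core $M_G$ is $\FF$-normal exactly when the primitive group $G/M_G$ lies in $\FF$. Hence two formations with the same primitive members have the same $\FF$-subnormal subgroups.

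We use two standard facts without further reference. All minimal normal subgroups of a primitive group are isomorphic \cite[A.15.2]{DH}. A minimal normal subgroup normalises every subnormal subgroup \cite[A.14.3]{DH}.

The first lemma is well known (cf.\ \cite[Section 6.1]{BE}). We indicate the proof to make clear where heredity is needed.

\begin{Lemma}\label{basic}
Let $\FF$ be a formation, let $H,K\leq G$ and let $N\trianglelefteq G$.
\begin{itemize}
\item[$(1)$] If $H\sn G$, then $HN/N\sn G/N$. If $N\leq H$ and $H/N\sn G/N$, then $H\sn G$.
\item[$(2)$] If $G$ is nilpotent and $C_p\in\FF$ for all $p\in\pi(G)$, then $H\sn G$.
\item[$(3)$] Suppose that $\FF$ is hereditary. Then $K^\FF\leq G^\FF$, and every subgroup containing $G^\FF$ is $\FF$-subnormal. If $H\sn G$, then $H\cap K\sn K$ and $H^\FF$ is subnormal in $G$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $M$ be an $\FF$-normal maximal subgroup of $X\leq G$. Either $MN=XN$, or $X\cap N\leq M$ and $MN/N$ is an $\FF$-normal maximal subgroup of $XN/N$. This gives the first assertion of (1). The second assertion and (2) are clear.

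Suppose that $\FF$ is hereditary. Then $K/(K\cap G^\FF)\in\FF$, so $K^\FF\leq G^\FF$. It follows that any maximal chain starting above $G^\FF$ has $\FF$-normal steps. For $M$ and $X$ as above we have $(X\cap K)^\FF\leq M\cap K$, so $M\cap K\sn X\cap K$. Also $M^\FF\leq X^\FF\leq M$, so $M^\FF\trianglelefteq X^\FF$. Applying these remarks along a chain from $H$ to $G$ gives (3).
\end{proof}

\begin{Lemma}\label{descent}
Let $\FF$ be a hereditary formation, let $A\sn G$ and let $X\leq A$. If a subgroup $E$ of $G$ satisfies $E\leq\langle E,X\rangle^\FF$, then $E\leq A^\FF$.
\end{Lemma}

\begin{proof}
Let $A=A_0<\dots<A_n=G$ be a chain as in the definition. If $E\leq A_k$, then $E\leq\langle E,X\rangle^\FF\leq A_k^\FF$, and so $E\leq A_{k-1}$ when $k>0$. Descending from $k=n$, we obtain $E\leq A_0^\FF$.
\end{proof}

The next lemma is due to Kamornikov \cite{Kam1}. We include a proof for completeness.

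\begin{Lemma}\label{GWPlattice}
A GWP-formation $\FF$ is a hereditary lattice formation.
\end{Lemma}

\begin{proof}
If $M$ is maximal in $G\in\FF$, then $M\sn G$ and $1=G^\FF=\langle M^\FF,G^\FF\rangle$. Thus $M\in\FF$, and $\FF$ is hereditary by induction. By Lemma~\ref{basic}(3) and transitivity, intersections of $\FF$-subnormal subgroups are $\FF$-subnormal.

Choose $G$ of least order with $A,B\sn G$ such that $J=\langle A,B\rangle$ is not $\FF$-subnormal. Let $N$ be any minimal normal subgroup of $G$. By minimality, $JN\sn G$. If $JN<G$, then also $J\sn JN$, which is impossible. Hence $JN=G$ for every such $N$, and so $J$ is core-free.

The subgroup $J^\FF=\langle A^\FF,B^\FF\rangle$ is subnormal in $G$ by Lemma~\ref{basic}(3) and Theorem~\ref{Wielandt}. It is therefore normalised by $JN=G$, and so it is trivial. Thus $A$, $B$ and $G/N$ lie in $\FF$.

If $N^\FF=N$, then Lemma~\ref{descent} with $X=1$ gives $N\leq A^\FF=1$. So $N\in\FF$. Since $G/N\in\FF$, the subgroups $N$, $AN$ and $BN$ are $\FF$-subnormal in $G$. The Wielandt property now gives $AN,BN\in\FF$, and then $G=\langle AN,BN\rangle\in\FF$. But then $J\sn G$, a contradiction.
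\end{proof}

\begin{Lemma}\label{Lformation}
If $\Sigma$ is a closed $\sigma$-system, then $\LL(\sigma,\Sigma)$ is a hereditary saturated formation.
\end{Lemma}

\begin{proof}
It is well known that the $\sigma$-nilpotent groups form a hereditary saturated formation. Admissibility of a chief factor of $G$ depends only on its $G$-isomorphism class, and every nonabelian chief factor of $G$ is $G$-isomorphic to one above $\Phi(G)$. By the Jordan--H\"older theorem, $\LL(\sigma,\Sigma)$ is a saturated formation.

Let $H\leq G\in\LL(\sigma,\Sigma)$. A nonabelian chief factor $F$ of $H$ is $H$-isomorphic to an $H$-chief factor of $(H\cap K)L/L$ for some nonabelian chief factor $K/L$ of $G$. If $K/L$ is a power of a group in $\WW$, then $F$ is admissible by (C1).

Otherwise $K/L=S\in\RR$. The image $\overline H$ of $H$ in $\Aut(S)$ lies in $\Gamma(S)$. It is a $\rho$-group, because the normal Hall $\rho'$-subgroup of $G$ centralises $K/L$. The group $(H\cap K)L/L$ is $H$-isomorphic to a normal subgroup of $\overline H$. So $F$ is a chief factor of $\overline H$ with the same induced automorphisms, and it is admissible by (C2).
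\end{proof}

\begin{Lemma}\label{LGWP}
If $\Sigma$ is a closed $\sigma$-system, then $\LL=\LL(\sigma,\Sigma)$ is a GWP-formation.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{basic}(3) and~\ref{Lformation}, it is enough to consider $\LL$-subnormal subgroups $A$ and $B$ of $G=\langle A,B\rangle$. Take a counterexample of least order, and put
$$D=G^\LL,\qquad R=\langle A^\LL,B^\LL\rangle.$$
Then $R<D$, and $R$ is subnormal in $G$. By minimality, $DN=RN$ for every nontrivial normal subgroup $N$ of $G$. In particular, $R$ is core-free.

Fix a minimal normal subgroup $N$ of $G$ inside $D$. It is a direct power of a simple group $T$. As $N$ normalises $R$ and $D=RN$, we have $R\trianglelefteq D$, and $D/R$ is a direct power of $T$. Since $D$ is a subdirect product of the groups $D/R^g$, $g\in G$, it is itself a direct power of $T$. If $T\notin\LL$, then $D^\LL=D$, and Lemma~\ref{descent} gives $D\leq R$. Hence $T\in\LL$, and $D$ is a $\pi_i$-group for some $i$.

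Let $K/D$ be the Hall $\pi_i'$-subgroup of $G/D$. It is a direct factor of $G/D$, so it is generated by the projections of $A$ and $B$. Thus $K=\langle D,\mathcal X\rangle$, where $\mathcal X$ is the set of $\pi_i'$-elements of $A\cup B$.

For $x\in\mathcal X$ put $E=[D,x]$. By coprime action, $E=[E,x]$. In a $\sigma$-nilpotent group the $\pi_i$-elements commute with the $\pi_i'$-elements, so $E\leq\langle E,x\rangle^\LL$. Lemma~\ref{descent} yields
\begin{equation}\label{comm}
[D,x]\leq R\quad\text{for all }x\in\mathcal X.
\end{equation}

\emph{Case 1: $T$ is abelian.} Then $[D,K]=\prod_{x\in\mathcal X}[D,x]$ is a normal subgroup of $G$ contained in $R$, so it is trivial. Hence $K=D\times O_{\pi_i'}(K)$, and $G$ is $\sigma$-nilpotent. The nonabelian chief factors of $G$ are those of $G/D$. Therefore $G\in\LL$ and $D=1$, a contradiction.

\emph{Case 2: $T$ is nonabelian.} Then $\pi_i=\rho$, and $R$ is a product of some of the simple factors of $D$. Let $T_1$ be a factor not contained in $R$. Then $T_1\leq N$. By \eqref{comm}, every $x\in\mathcal X$ centralises $T_1$, so $K\leq T_1C_G(T_1)$. As $K$ is normal in $G$, the same holds for all conjugates of $T_1$, whence $K\leq NC_G(N)$.

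It follows that $G/C_G(N)$ is a $\rho$-group whose quotient by the image of $N$ lies in $\LL$. But $G/C_G(N)\notin\LL$, since $D$ does not centralise $N$. So $N$ is not an admissible chief factor of $G$. In particular $T\notin\WW$, that is, $T\in\RR$.

The elements of $G$ that normalise $T_1$ and act on it as members of $\Gamma(T_1)$ form a subgroup. This subgroup is proper, because $N$ is not admissible. Choose $x\in A\cup B$ outside it, and let $M$ be the product of the $\langle x\rangle$-conjugates of $T_1$. Then $M$ is a minimal normal subgroup of $M\langle x\rangle$ and is not admissible in this group. Hence $M\leq(M\langle x\rangle)^\LL$. Lemma~\ref{descent} gives $T_1\leq M\leq R$, a contradiction.
\end{proof}

Our last lemma is a known type of statement about strongly closed subgroups.

\begin{Lemma}\label{closed}
Let $B$ be a Hall $\rho$-subgroup of a soluble group $X$. Suppose that $B_0\leq B$ and $B_0^g\cap B\leq B_0$ for all $g\in X$. Then $B_0=B\cap Y$ for some normal subgroup $Y$ of $X$.
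\end{Lemma}

\begin{proof}
We use induction on $|X|$ and may assume that $B_0\neq1$.

Suppose that $O=O_{\rho'}(X)\neq1$. If $b\in B_0$ and $b^g\in BO$, then by Hall's theorem $b^{gu}\in B$ for some $u\in O$, and so $b^g\in B_0O$. Thus the hypothesis passes to $X/O$. By induction $B_0O=BO\cap Y$ for some $Y\trianglelefteq X$, and then $B\cap Y=B_0$.

Suppose that $O=1$. Then $P=O_\rho(X)$ lies in $B$ and contains $C_X(P)$. By hypothesis, $B_0\trianglelefteq B$ and $Z=B_0\cap P\trianglelefteq X$. If $Z=1$, then $B_0$ centralises $P$, so $B_0=Z=1$. Hence $Z\neq1$, and induction applies to $X/Z$.
\end{proof}

\section{Proof of the main theorem}

Suppose first that $\FF$ has the form given in (A). Then $\FF$ is a formation contained in $\LL=\LL(\sigma,\Sigma)$. A primitive group in $\LL$ is a $\pi_i$-group for a single $i$. If $\pi_i=\{p\}$, this group is $C_p$, which lies in $\FF_p$. So $\FF$ and $\LL$ have the same primitive members. By Lemmas~\ref{LGWP} and~\ref{GWPlattice}, $\LL$ is a lattice formation, and hence so is $\FF$.

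For the converse, let $\FF$ be an arbitrary lattice formation. Until the end of Step~6 we do not know that $\FF$ is hereditary, and Lemma~\ref{basic}(3) is not used. Put
$$\pi=\{p\mid C_p\in\FF\}.$$
For $p\in\pi$, call a group $H$ \emph{$p$-good} if $H\sn V\rtimes H$ for every $\F_pH$-module $V$. By considering a composition series of $V$, we see that this is equivalent to
\begin{equation}\label{good}
U\rtimes\bigl(H/C_H(U)\bigr)\in\FF\quad\text{for every irreducible $\F_pH$-module }U.
\end{equation}
Hence all $p$-groups are $p$-good, and so are the quotients of $p$-good groups.

\medskip
\noindent{\bf Step 1.} \emph{Let $p\in\pi$, and let $H\leq G$ be generated by $p$-good subgroups that are $\FF$-subnormal in $G$. Then every subgroup $K$ of $H$ is $p$-good and $\FF$-subnormal in $G$.}
\smallskip

Let $V$ be an $\F_pG$-module, and write $VG$ for $V\rtimes G$. For each of the generating subgroups $X$ we have $X\sn VX\sn VG$. Taking the join, we obtain $H\sn VG$.

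Let $V_0$ be the permutation $\F_pG$-module on the cosets of $K$, and let $v\in V_0$ have stabiliser $K$. If $V$ contains $V_0$, then $K=H\cap H^v$, so
\begin{equation}\label{KsnVG}
K\sn VG.
\end{equation}
Factoring out $V$ gives $K\sn G$. In particular, $1\sn G$.

Now let $U$ be an irreducible $\F_pK$-module. Write the induced module as $U^G=U\oplus U'$, where $U'$ is the sum of the translates of $U$ by the nontrivial cosets of $K$. Put
$$V=U^G\oplus V_0,\qquad W=U'\oplus V_0.$$
The stabiliser of $W$ in $G$ is exactly $K$, and $V/W\simeq U$ as $K$-modules. Since $1\sn G$ and $p\in\pi$, we have $W\sn V\sn VG$. Together with \eqref{KsnVG} this gives $WK\sn VG$. As $WK\neq VG$, the subgroup $WK$ is an $\FF$-normal maximal subgroup of some $Y\leq VG$.

The intersection $Y\cap V$ is a $K$-submodule containing $W$, so it is $W$ or $V$. If it is $W$, then $Y\leq N_{VG}(W)=VK$, and so $Y=(Y\cap V)K=WK$, which is absurd. Hence $Y\geq VK$, and $Y=VK$ by maximality. The quotient of $VK$ by the core of $WK$ is $U\rtimes(K/C_K(U))$, so this group lies in $\FF$. By \eqref{good}, $K$ is $p$-good. This completes Step~1.

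\smallskip
In particular, let $H$ be $p$-good. Then every subgroup of $H$ is $p$-good, and every maximal subgroup of such a subgroup is $\FF$-normal in it. So all primitive sections of $H$ lie in $\FF$, and $\pi(H)\subseteq\pi$.

\medskip
\noindent{\bf Step 2.} \emph{If $G\in\FF$, then $\pi(G)\subseteq\pi$, and every subgroup of $G$ is $\FF$-subnormal.}
\smallskip

We prove the first assertion by induction on $|G|$. Since $\pi(G)=\pi(G/\Phi(G))$, we may assume that $G\neq1$ and $\Phi(G)=1$. All maximal subgroups of $G$ are $\FF$-normal, so their intersection $1$ is $\FF$-subnormal. The next term of a chain from $1$ to $G$ is an $\FF$-subnormal subgroup of prime order $p\in\pi$. By Step~1, its normal closure $N$ is $p$-good, so $\pi(N)\subseteq\pi$. By induction, $\pi(G/N)\subseteq\pi$.

Let $\Delta$ be the diagonal subgroup of $G\times G$. Every overgroup of $\Delta$ is a subdirect product of two copies of $G$, and so lies in $\FF$. Hence $\Delta\sn G\times G$. For $x\in G$, the intersection
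$$\Delta\cap\Delta^{(1,x)}=\{(g,g)\mid g\in C_G(x)\}$$
is $\FF$-subnormal as well. Projecting to the first factor gives $C_G(x)\sn G$. Therefore
$$Z(C_G(x))=\bigcap_{y\in C_G(x)}C_G(y)\sn G.$$
This is an abelian $\pi$-group containing $x$, so $\langle x\rangle\sn G$ by Lemma~\ref{basic}(2). Every subgroup is a join of cyclic subgroups, and the second assertion follows.

\medskip
\noindent{\bf Step 3.} \emph{For $p,q\in\pi$, write $p\sim q$ if $C_q$ is $p$-good. Then $\sim$ is an equivalence relation, and $p\sim q$ implies that all $q$-groups are $p$-good.}
\smallskip

The relation is reflexive. So it is enough to show that $p\sim q$ and $r\sim q$ imply $p\sim r$. We may assume that $r\neq q$. Let $U$ be a nontrivial irreducible $\F_rC_q$-module. The group $U\rtimes C_q$ is generated by the conjugates of $C_q$. These are $\FF$-subnormal because $r\sim q$, and $p$-good because $p\sim q$. By Step~1, the subgroups of order $r$ in $U$ are $p$-good, so $p\sim r$.

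Every $q$-group embeds in a Sylow $q$-subgroup of a symmetric group. Such a Sylow subgroup is generated by subgroups of order $q$, and these are $\FF$-subnormal in it by Lemma~\ref{basic}(2). Step~1 now gives the second assertion.

\medskip
Let $\sigma=\{\pi_i\mid i\in I\}$ be the partition of $\pi$ into equivalence classes. Let $\LL_i$ be the class of groups that are $p$-good for all $p\in\pi_i$.

\medskip
\noindent{\bf Step 4.} \emph{The classes $\LL_i$ have the following properties.}
\begin{itemize}
\item[(a)] \emph{$\LL_i$ consists of $\pi_i$-groups, is closed under sections, and contains all $\pi_i$-groups of prime power order. In an $\LL_i$-group every subgroup is $\FF$-subnormal.}
\item[(b)] \emph{In any group, a join of $\FF$-subnormal $\LL_i$-subgroups lies in $\LL_i$. In particular, $\LL_i$ is closed under direct products.}
\item[(c)] \emph{If $N$ is a soluble normal $\pi_i$-subgroup of $G$ and $G/N\in\LL_i$, then $G\in\LL_i$.}
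\item[(d)] \emph{Every primitive group in $\FF$ lies in some $\LL_i$.}
\end{itemize}

Properties (a) and (b) follow from Steps 1 and 3. For direct products, note that $1\sn G_2$ implies $G_1\sn G_1\times G_2$.

In (c), we may assume by induction that $N$ is an elementary abelian $p$-group. Let $Q$ be a Sylow subgroup of $G$. Then $Q\in\LL_i$ and $NQ\sn G$ by (a). Either $N\leq Q$, or $NQ=N\rtimes Q$ and $Q\sn NQ$ because $Q$ is $p$-good. So all Sylow subgroups of $G$ are $\FF$-subnormal, and (b) applies.

For (d), let $G\in\FF$ be primitive, and let $p$ divide the common order of its minimal normal subgroups. By Step~2, $\pi(G)\subseteq\pi$ and all Sylow subgroups of $G$ are $\FF$-subnormal. For $q\in\pi(G)$, the Sylow $q$-subgroups generate a nontrivial normal subgroup, which therefore contains an element of order $p$. By Step~1, $C_p$ is $q$-good. Thus $\pi(G)$ lies in the block of $p$, and (b) applies again.

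\medskip
If $2\notin\pi_i$, then $\LL_i$ is the class of all $\pi_i$-groups, by (c) and the Feit--Thompson theorem. If $2\notin\pi$, we take for $\Sigma$ the empty system and go to Step~6. Otherwise, let $\MM$ be the class $\LL_i$ belonging to the block $\rho\ni2$. By (c), it contains all soluble $\rho$-groups.

\medskip
\noindent{\bf Step 5.} \emph{There is a closed $\sigma$-system $\Sigma$ such that $\MM$ is the class of $\rho$-groups all of whose nonabelian chief factors are admissible.}
\smallskip

Let $\WW$ be the class of nonabelian simple groups $S$ such that $S\wr C_q\in\MM$ for some prime $q$. Let $\RR$ be the class of the remaining nonabelian simple groups in $\MM$. Below, $\tau$ denotes a $q$-cycle. We establish three facts.

\smallskip
(e) \emph{Let $S\in\WW$. If $X$ has a normal subgroup $N\simeq S^k$ such that $X/N$ is a cyclic $\rho$-group, then $X\in\MM$.}

Choose $q$ with $S\wr C_q\in\MM$. Then $q\in\rho$, and $N\wr C_q\in\MM$ because this group embeds in $(S\wr C_q)^k$. In $Y=X\wr\langle\tau\rangle$, the quotient $Y/N^q$ is a soluble $\rho$-group. So $N^q\langle\tau\rangle\sn Y$, and by (b) the normal closure $H$ of this subgroup lies in $\MM$. For every $x\in X$, the group $H$ contains
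$$[(x,1,\dots,1),\tau]=(x^{-1},x,1,\dots,1).$$
Hence $H\cap X^q$ projects onto $X$, and $X\in\MM$.

\smallskip
(f) \emph{If $G\in\MM$ has a nonabelian chief factor $S^k$ with $S$ simple and $k>1$, then $S\in\WW$.}

We may assume that $S^k$ is a minimal normal subgroup. For some prime $q\in\rho$, there is a $q$-element $x\in G$ having an orbit of length $q$ on the simple factors. Let $M\simeq S^q$ be the product of the factors in this orbit, and let $X\in\MM$ be the group that $M\langle x\rangle$ induces on $M$.

Identify $\Aut(M)$ with $\Aut(S)\wr\Sym_q$ in such a way that $x$ acts as $(\alpha,1,\dots,1)\tau$. Then $x^q$ acts as $(\alpha,\dots,\alpha)$. So $\alpha$ is a $q$-element, and $E=S\langle\alpha\rangle$ is a section of $G$. The group $E\wr\langle\tau\rangle$ is generated by the $\MM$-subgroups $E^q$ and $X$. Both contain $S^q$, and the quotient by $S^q$ is a $q$-group, so both are $\FF$-subnormal. By (b), $E\wr C_q\in\MM$. Hence $S\wr C_q\in\MM$.

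\smallskip
(g) \emph{For $S\in\RR$ there is a normal subgroup $\Gamma(S)\geq S$ of $\Aut(S)$ such that a $\rho$-subgroup $X$ with $S\leq X\leq\Aut(S)$ lies in $\MM$ if and only if $X\leq\Gamma(S)$.}

The group $\Aut(S)/S$ is soluble \cite[Theorem 7.1.1]{GLS}. Let $B/S$ be a Hall $\rho$-subgroup of it. Then $B/S\in\MM$, so all subgroups between $S$ and $B$ are $\FF$-subnormal in $B$. By (b), the join $B_0$ of those that lie in $\MM$ also lies in $\MM$.

If $b\in B_0$ and $b^g\in B$ for some $g\in\Aut(S)$, then $S\langle b^g\rangle\simeq S\langle b\rangle\in\MM$, so $b^g\in B_0$. By Lemma~\ref{closed}, applied modulo $S$, we have $B_0=B\cap\Gamma(S)$ for some normal subgroup $\Gamma(S)$ of $\Aut(S)$. By Hall's theorem, $X$ is conjugate to a subgroup of $B$, and (g) follows.

\smallskip
We have now defined a $\sigma$-system $\Sigma$. By (f) and (g), the nonabelian chief factors of every $\MM$-group are admissible.

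Conversely, let $G\neq1$ be a $\rho$-group whose nonabelian chief factors are admissible, and let $N$ be a minimal normal subgroup of $G$. By induction, $G/N\in\MM$. There are three possibilities.
\begin{itemize}
\item $N$ is abelian. Then $G\in\MM$ by (c).
\item $N$ is a power of a group in $\WW$. Then the subgroups $N\langle x\rangle$, $x\in G$, are $\FF$-subnormal and lie in $\MM$ by (e). So $G\in\MM$ by (b).
\item $N\in\RR$. Then $G/C_G(N)\in\MM$ by (g), and $G$ embeds in $G/N\times G/C_G(N)$. So again $G\in\MM$.
\end{itemize}

It remains to see that $\Sigma$ is closed. If $T$ is a section of $S$, then $T\wr C_q$ is a section of $S\wr C_q$. This gives (C1). If $S\in\RR$ and $X$ is a $\rho$-subgroup of $\Gamma(S)$, then $SX\in\MM$ by (g), so $X\in\MM$. This gives (C2).

\medskip
\noindent{\bf Step 6.} \emph{$\FF$ has the form given in {\rm (A)}.}
\smallskip

By the preceding steps, $\LL=\LL(\sigma,\Sigma)$ is the class of direct products of $\LL_i$-groups, $i\in I$. It is a saturated formation by Lemma~\ref{Lformation}. If $G\in\FF$, then $G/\Phi(G)$ is a subdirect product of primitive groups from $\FF$, and these lie in $\LL$ by (d). Hence $\FF\subseteq\LL$.

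Suppose that $\pi_i$ contains distinct primes $p$ and $q$, and let $G\in\LL_i$. The regular wreath product $X=C_q\wr G$ lies in $\LL_i$ by (c). Its base group is self-centralising, so $O_p(X)=1$. Therefore the kernels of the irreducible $\F_pX$-modules $U$ intersect trivially. By \eqref{good}, each $X/C_X(U)$ lies in $\FF$. So $X\in\FF$, and hence $G\in\FF$. Thus $\LL_i\subseteq\FF$ whenever $|\pi_i|>1$.

For a one-element block $\{p\}$, let $\FF_p$ be the formation of $p$-groups in $\FF$. It contains $C_p$. A direct product lies in $\FF$ if and only if all its factors do. So $\FF$ consists of the groups in $\LL$ whose Sylow $p$-subgroups lie in $\FF_p$ for all one-element blocks $\{p\}$. Part (A) is proved.

\medskip
We turn to (B). Condition (iii) implies (i) and (ii) by Lemmas~\ref{Lformation}, \ref{LGWP} and~\ref{GWPlattice}. Suppose that (i) or (ii) holds. In either case $\FF$ is a lattice formation, by Lemma~\ref{GWPlattice} in the second case. In view of (A), we need only show that $C_p\in\FF$ forces $\FF$ to contain all $p$-groups.

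Under (i) this is clear, since the Frattini quotient of a $p$-group is elementary abelian. Under (ii), let $P$ be a Sylow $p$-subgroup of a symmetric group. It is generated by subgroups of order $p$, and all its subgroups are $\FF$-subnormal. Adjoining the generators one at a time and using the Wielandt property, we get $P\in\FF$. As $\FF$ is hereditary by Lemma~\ref{GWPlattice}, it contains every $p$-group. The theorem is proved.\qed

\medskip
Corollary~\ref{hereditary} depends on the requirement, made in Shemetkov's definition, that the chains consist of maximal subgroups. For hereditary formations this requirement can be omitted, but in general it cannot. For example, let $\FF$ be the nonhereditary class of groups whose nonabelian composition factors are all isomorphic to $\Alt_6$. Arbitrary chains with $H_k^\FF\leq H_{k-1}$ reach exactly the subgroups containing $G^\FF$, and these do form a sublattice.

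Finally, a formation and the class of its Frattini extensions have the same primitive members. The proof above therefore also gives the following link between the two halves of Theorem~\ref{Wielandt}.

\begin{Cor}
A formation $\FF$ is a lattice formation if and only if the groups $G$ with $G/\Phi(G)\in\FF$ form a GWP-formation.
\end{Cor}

\end{document}
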